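\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Li}{\mathrm{Li}_2}
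\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dilogarithms and the superspace Lagrangian\\ of the Wess--Zumino--Witten model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wess--Zumino--Witten model on an even-dimensional compact Lie group has $N=(2,2)$ supersymmetry, and so has a Lagrangian in superspace: the generalized K\"ahler potential of the group. This function was found for $SU(2)\times U(1)$ in 1991, and later for $SU(2)\times SU(2)$ and $SU(3)$. In this paper, we determine it for every such group, every bi-invariant metric and every choice of the two invariant complex structures. It is the critical value of a quadratic form plus a sum of dilogarithms, one for each ordered pair of equal letters in a reduced word for the longest element of the Weyl group.

The proof attaches to a generic group element a square array of elements of the Cartan subalgebra, whose top row and last column are holomorphic coordinates for the two complex structures. We also eliminate the auxiliary variables, obtaining the potential as a convergent series with coefficients in closed form.
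\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In 1988, Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} showed that the Wess--Zumino--Witten model on any even-dimensional compact Lie group $K$ admits $N=(2,2)$ supersymmetry. In geometric terms, a bi-invariant metric $g$ on $K$, together with orthogonal complex structures $J_+$ and $J_-$ which are left- and right-invariant respectively, forms a \emph{generalized K\"ahler structure} \cite{GHR,Gua}. These are the basic compact examples with cohomologically nontrivial torsion.

Near a generic point, a generalized K\"ahler manifold has complex-valued coordinates $q=(\ell,r,\phi,\chi)$, called left semichiral, right semichiral, chiral and twisted chiral, in which $(g,J_+,J_-)$ is expressed through one real function $V$. This function is the \emph{generalized K\"ahler potential}, and it is the Lagrangian of the sigma model in $(2,2)$ superspace. Its existence is a theorem of Lindstr\"om, Ro\v{c}ek, von Unge and Zabzine \cite{LRUZ}. A notion of potential which applies at all points was developed in \cite{BGZ,AGJ}.

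These existence results do not say what the potential of a given group is. Ro\v{c}ek, Schoutens and Sevrin \cite{RSS} found it for $SU(2)\times U(1)$ in 1991. The other structure on that group, and the group $SU(2)\times SU(2)$, were treated in \cite{IKR,ST}. A systematic study was begun by Sevrin, Staessens and Terryn \cite{SST}, and in 2018 Ang, Driezen, Ro\v{c}ek and Sevrin \cite{ADRS} reached $SU(3)$. To our knowledge, no group with any other simple factor has been treated. The difficulty is that one must first find the coordinates, and then integrate a system of differential equations which is in general nonlinear. Here we do both, for all groups at once.

\subsection{Summary of the main theorem}

Choose a reduced word $(i_1,\dots,i_N)$ for the longest element $w_\circ$ of the Weyl group, and let $\cE$ be the set of pairs $A=(a,b)$ with $i_a=i_b$. Introduce a variable $w_{ab}=\overline{w_{ba}}$ for each pair. These variables form one Hermitian matrix for each simple root, whose size is the number of times that the root occurs in the word. Let $\kappa_{ab}$ be half the squared length of the corresponding coroot.

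Our main result, Theorem~\ref{thm:main}, states that on a dense open subset of $K$ the potential is the nondegenerate critical value
\begin{equation}\label{eq:intro}
V(q)=\operatorname*{crit}_{w}\Big(Q(q,w)+\sum_{A\in\cE}\kappa_A\,\Li(e^{-w_A})\Big),
\end{equation}
where $Q$ is a real quadratic form. The coordinates $q$ and the critical point $w$ are given explicitly as functions on the group. The form $Q$ is computed from the root system by linear algebra: the only steps not written out as formulae are the choice of Darboux bases for two constant skew forms, and the resulting linear change of variables. In the language of the sigma model, the $w_A$ are unconstrained auxiliary superfields.

\subsection{Consequences of the main theorem}

The auxiliary variables can be removed. In Theorem~\ref{thm:series} we expand \eqref{eq:intro}, on a nonempty open set, as a convergent series in exponentials of linear functions of $q$ and $\bar q$. Each coefficient is a product of binomial coefficients and a sum over spanning trees.

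The pair $(J_+,J_-)$ is determined by two maximal isotropic subspaces $\fa_\pm$ of the Cartan subalgebra. These enter \eqref{eq:intro} only through the coordinates and the quadratic form, so that all the structures on a given group share the same dilogarithms. This is in line with the observation of \cite{ADRS} that structures of different types are related by T-duality. We also obtain the field content in general: the numbers of chiral and twisted chiral coordinates are
\[
n_c=\dim(\fa_+\cap\fa_-),\qquad n_t=\dim(\fa_+\cap w_\circ\overline{\fa_-}).
\]

\subsection{Lagrangian submanifolds and configurations of flags}

We compute $V$ as the generating function of a Lagrangian submanifold. This interpretation is due to \cite{LRUZ} in the semichiral directions, and to \cite{BGZ,AGJ} more generally. In particular, \'Alvarez, Gualtieri and Jiang \cite{AGJ} realize a compact group as a Lagrangian in the real locus of a moduli space of flat connections, whose 2-form is a sum of Polyakov--Wiegmann terms, and compute a generating function for $SU(2)\times U(1)$. We use the same terms and the same conjugation of the complexified group.

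The dilogarithms come from cluster geometry. A group element determines four decorated flags: a standard opposite pair, and its translate. It is known that the four 2-forms attached to triples of these flags satisfy a relation whose primitive is a sum of dilogarithms; see \cite{FG,DGG} for type $A$ and \cite{GK} in general. We need a version of this relation which respects complex conjugation, and we obtain one from Lu's coordinates on Schubert cells \cite{Lu} and a determinantal identity of Fomin and Zelevinsky \cite{FZ}. We give direct proofs, so no knowledge of cluster algebras is needed. The further ingredient is that a second combination of the same 2-forms computes the Riemannian metric. This is what allows us to include chiral and twisted chiral coordinates. Dilogarithmic potentials are also known for another family of targets, the integrable deformations of projective space \cite{DHPT,BL,BKK}.

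\subsection{Outline of the paper}

In Section~\ref{sec:setup}, we recall the equations which define the potential, and the generalized K\"ahler structures on compact groups.

In Section~\ref{sec:array}, we identify a dense open subset of $K$, locally, with a submanifold $\Lambda$ of a real vector space of arrays. Both complex structures have linear holomorphic coordinates on $\Lambda$.

In Section~\ref{sec:forms}, we attach constant 2-forms $\Omega_\pm$ to two sides of the array. We show that $\Re(\Omega_+-\Omega_-)$ vanishes on $\Lambda$, and that $\Im(\Omega_++\Omega_-)$ determines the metric.

In Section~\ref{sec:coords}, we construct the coordinates $(\ell,r,\phi,\chi)$ and their conjugate variables.

In Section~\ref{sec:potential}, we prove the main theorem, derive the series expansion, and give examples.

\section{Generalized K\"ahler potentials and compact Lie groups}\label{sec:setup}

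\subsection{The equations for the potential}

Let $(M,g,J_+,J_-)$ be a generalized K\"ahler manifold of real dimension $2n$. Consider a smooth chart
\[
q=(\ell,r,\phi,\chi)\quad\text{with values in}\quad \C^{n_s}\times\C^{n_s}\times\C^{n_c}\times\C^{n_t}=\C^n,
\]
and a real function $V$ on its domain. We write $\tilde q=(\tilde\ell,\tilde r,\tilde\phi,\tilde\chi)$ for $\partial V/\partial q$, so that $dV=2\Re(\tilde q\,dq)$. Here and below, sums over components are understood. Define the 2-forms
\begin{equation}\label{eq:F}
F_\pm=\Im\big(\mp d\tilde\ell\wedge d\ell+d\tilde r\wedge dr+d\tilde\phi\wedge d\phi\mp d\tilde\chi\wedge d\chi\big).
\end{equation}

\begin{definition}\label{def:potential}
The function $V$ is a \emph{generalized K\"ahler potential} if
\begin{enumerate}
\item $(\ell,\tilde\ell,\phi,\chi)$ are holomorphic coordinates for $J_+$, and $(r,\tilde r,\phi,\bar\chi)$ are holomorphic coordinates for $J_-$;
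\item $g(X,X)=F_+(X,J_+X)=F_-(X,J_-X)$ for every tangent vector $X$.
\end{enumerate}
\end{definition}

These conditions say that $(g,J_+,J_-)$ is the geometry of the sigma model with superspace Lagrangian $V$; see \cite[(2.43)--(2.48)]{SST}, whose normalization we follow. The torsion 3-form is determined by $g$ and $J_+$, so it needs no separate equation.

\subsection{Invariant complex structures}

Let $\fk$ be a compact Lie algebra of dimension $2n$ with an invariant inner product, and let $\fg$ be its complexification. We denote by $(\cdot,\cdot)$ the complex bilinear extension of \emph{minus} the inner product. Our problem is local, so we take $K\subset G$ to be the corresponding simply connected groups. The metric is
\[
g=-(k^{-1}dk,k^{-1}dk).
\]
Let $\dagger$ be the antiholomorphic anti-involution of $G$ for which $K=\{k: k^\dagger k=1\}$. Choose a maximal abelian subalgebra $\ft\subset\fk$, with complexification $\fh$, and a triangular decomposition $\fg=\fu_-\oplus\fh\oplus\fu_+$. We write $U_\pm$, $H$ and $B_\pm=HU_\pm$ for the associated subgroups. A bar on an element of $\fh$ denotes conjugation with respect to $\fh_\R=i\ft$. Thus $(e^\zeta)^\dagger=e^{\bar\zeta}$, and $(\zeta,\bar\zeta)>0$ for $\zeta\neq0$.

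\begin{definition}\label{def:structures}
Given maximal isotropic subspaces $\fa_\pm\subset\fh$, let $J_+$ be the left-invariant complex structure on $K$ with $-i$-eigenspace $\fa_+\oplus\fu_+$ at the identity, and let $J_-$ be the right-invariant complex structure with $-i$-eigenspace $\fa_-\oplus\fu_-$.
\end{definition}

The triple $(g,J_+,J_-)$ is generalized K\"ahler \cite{SSTV,Gua}. The $-i$-eigenspace of any orthogonal invariant complex structure is conjugate under $K$ to one of the above form \cite{SSTV,Pit}. Moreover, translations $k\mapsto k_1kk_2$ conjugate the two eigenspaces independently. So Definition~\ref{def:structures} includes, up to isomorphism, all the structures of the Introduction. We fix $\fa_\pm$ from now on.

Since $\fg=\fk\oplus\fa_\pm\oplus\fu_\pm$ as real vector spaces, the projections
\begin{equation}\label{eq:proj}
(K,J_+)\longrightarrow G/(U_+\exp\fa_+),\qquad (K,J_-)\longrightarrow (U_-\exp\fa_-)\backslash G
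\end{equation}
are local biholomorphisms. The quotients here are understood as local leaf spaces.

\section{The array of a group element}\label{sec:array}

In this section, we join a flag to its translate by $k\in K$ along a chain of intermediate flags, and record the relative position of each member of the chain and each member of the conjugate chain. These data satisfy a simple recursion.

\subsection{Gauss decompositions}

An element of the open set $G_0=U_-HU_+$ factors uniquely as $m=u_-[m]_0u_+$, with $u_\pm\in U_\pm$ and $[m]_0\in H$. For a simple root $\alpha_i$, let $h_i$ be the coroot and put $\kappa_i=\frac12(h_i,h_i)$, so that
\begin{equation}\label{eq:kappa}
(h_i,\zeta)=\kappa_i\,\alpha_i(\zeta),\qquad\zeta\in\fh.
\end{equation}
Choose the root homomorphism $SL_2(\C)\to G$ to be compatible with $\dagger$. It is injective, as $G$ is simply connected. Denote by $u_i^+(z)$, $u_i^-(z)$, $z^{h_i}$ and $p_i(z)$ the images of
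\[
\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\qquad
\begin{pmatrix}z&-1\\1&0\end{pmatrix}.
\]
The element $p_i(0)$ represents the simple reflection $s_i$. We have $p_i(z)=u_i^+(z)p_i(0)=p_i(0)u_i^-(-z)$ and, for $z\neq0$,
\begin{equation}\label{eq:pgauss}
p_i(z)=u_i^-(1/z)\,z^{h_i}\,u_i^+(-1/z).
\end{equation}
Let $\epsilon_i:U_+\to\C$ be the homomorphism with $\epsilon_i(u_j^+(z))=\delta_{ij}z$. Its kernel is normalized by $p_i(0)$, so for $u\in U_+$ we have
\begin{equation}\label{eq:move}
u\,p_i(z)=p_i\big(z+\epsilon_i(u)\big)\,u',\qquad u'\in\ker\epsilon_i.
\end{equation}
It follows that for $m=u_-[m]_0u_+$, the product $mp_i(z)$ lies in $G_0$ exactly when $z+\epsilon_i(u_+)\neq0$, and then
\begin{equation}\label{eq:step}
[mp_i(z)]_0=[m]_0\,\big(z+\epsilon_i(u_+)\big)^{h_i}.
\end{equation}
The next lemma is a form of \cite[Theorem 1.17]{FZ}.

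\begin{lemma}\label{lem:square}
Let $p=p_j(z)$ and $p'=p_i(z')$. Suppose that $m$, $mp$ and $p'^\dagger m$ lie in $G_0$, with
\[
[m]_0=e^\eta,\qquad [mp]_0=e^{\eta+xh_j},\qquad [p'^\dagger m]_0=e^{\eta+yh_i}.
\]
If $i\neq j$, then $p'^\dagger mp\in G_0$ and $[p'^\dagger mp]_0=e^{\eta+xh_j+yh_i}$. If $i=j$, put $v=-\alpha_i(\eta)-x-y$. Then $p'^\dagger mp\in G_0$ exactly when $1+e^v\neq0$, and in this case
\[
[p'^\dagger mp]_0=e^{\eta+(x+y)h_i}\,(1+e^v)^{h_i}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:move} and \eqref{eq:pgauss} on the right of $m$, and their images under $\dagger$ on the left. By \eqref{eq:step}, we obtain
\[
p'^\dagger mp\in U_-\,e^{yh_i}\,u_i^+(e^{-y})\,e^\eta\,u_j^-(e^{-x})\,e^{xh_j}\,U_+
=U_-\,e^{\eta+yh_i}\,u_i^+(e^{-y-\alpha_i(\eta)})\,u_j^-(e^{-x})\,e^{xh_j}\,U_+ .
\]
If $i\neq j$, the two middle factors commute. If $i=j$, their product is the image of a matrix in $SL_2(\C)$ with upper left entry $1+e^v$.
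\end{proof}

\subsection{The space of arrays}

Fix a reduced word $w_\circ=s_{i_1}\cdots s_{i_N}$. The letters $a,b$ will denote positions in the word, and we abbreviate $\alpha_{i_a},h_{i_a},s_{i_a},p_{i_a}$ to $\alpha_a,h_a,s_a,p_a$. Let $\cE=\{(a,b):i_a=i_b\}$, and put $\kappa_A=\kappa_{i_a}$ for $A=(a,b)\in\cE$.

Let $\cA$ be the real vector space of triples $(x,\tau,w)$, where
\[
x\in\C^N,\qquad \tau\in\fh_\R,\qquad w\in\C^\cE\ \text{ with }\ w_{ba}=\overline{w_{ab}}.
\]
It has dimension $2n+|\cE|$. We set $w_{ab}=0$ for $(a,b)\notin\cE$, and define $\fh$-valued linear functions on $\cA$ by
\begin{equation}\label{eq:array}
\eta_{ab}=\sum_{a'\le a}\bar x_{a'}h_{a'}+\sum_{b'\le b}x_{b'}h_{b'}+\sum_{a'\le a,\ b'\le b}w_{a'b'}h_{a'},\qquad 0\le a,b\le N.
\end{equation}
We add a last row and column, with index $\infty$, by putting
\begin{equation}\label{eq:border}
\xi=-\tfrac12\eta_{NN}+i\tau,\qquad
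\eta_{a\infty}=\eta_{aN}+\xi,\qquad \eta_{\infty b}=\eta_{Nb}+\bar\xi,\qquad \eta_{\infty\infty}=\eta_{NN}+\xi+\bar\xi=0.
\end{equation}
The whole array satisfies $\eta_{ba}=\overline{\eta_{ab}}$. Finally, we set
\begin{equation}\label{eq:v}
\mu=\eta_{0\infty},\qquad v_{ab}=-\tfrac12\,\alpha_a(\eta_{a-1,b}+\eta_{a,b-1})\quad\text{for }(a,b)\in\cE.
\end{equation}

\begin{definition}
Let $\Lambda\subset\cA$ be the set of solutions of the equations
\begin{equation}\label{eq:Lambda}
e^{w_A}=1+e^{v_A},\qquad A\in\cE.
\end{equation}
\end{definition}

The function $v_{ab}$ involves only $x$ and those $w_{a'b'}$ with $a'\le a$, $b'\le b$ and $(a',b')\neq(a,b)$. So \eqref{eq:Lambda} is a recursion, and its Jacobian with respect to $w$ is triangular and invertible. Hence $\Lambda$ is cut out transversally, and $(x,\tau)$ are local coordinates on it. It is nonempty, since for real $x$ the recursion can be solved in real numbers.

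For $z\in\C^N$, put $m_0=1$ and $m_b=p_1(z_1)\cdots p_b(z_b)$. Recall that $z\mapsto m_NB_+$ is an isomorphism from $\C^N$ onto the open Schubert cell in $G/B_+$; see, for example, \cite{Lu}.

\begin{proposition}\label{prop:array}
Each point of $\Lambda$ determines a unique $z\in\C^N$ and a unique $k\in K\cap m_Ne^\xi U_+$ such that, with $m_\infty=k$,
\begin{equation}\label{eq:gram}
m_a^\dagger m_b\in G_0\quad\text{and}\quad [m_a^\dagger m_b]_0=e^{\eta_{ab}},\qquad a,b\in\{0,\dots,N,\infty\}.
\end{equation}
The resulting map $k:\Lambda\to K$ is a local diffeomorphism, and its image $K^\circ$ is dense.
\end{proposition}

\begin{proof}
By \eqref{eq:step}, the equations $[m_b]_0=e^{\eta_{0b}}$ say that $z_b-e^{x_b}$ is a certain rational function of $z_1,\dots,z_{b-1}$. They determine $z$, and $x\mapsto z$ is a local biholomorphism. This gives \eqref{eq:gram} for $a=0$ and $b\le N$, and by conjugation for $b=0$ and $a\le N$. For $1\le a,b\le N$, it follows by induction from Lemma~\ref{lem:square} applied to $m=m_{a-1}^\dagger m_{b-1}$, because the number $v$ in that lemma equals $v_{ab}$.

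By uniqueness of the Gauss decomposition, $m_N^\dagger m_N=u^\dagger e^{\eta_{NN}}u$ for some $u\in U_+$. Then $k=m_Nu^{-1}e^\xi$ satisfies $k^\dagger k=1$ by \eqref{eq:border}. It is unique since $K\cap U_+=\{1\}$, and the remaining cases of \eqref{eq:gram} follow.

The class of $k$ in $K/\exp\ft=G/B_+$ is $m_NB_+$, and changing $\tau$ multiplies $k$ on the right by an element of $\exp\ft$. So $(z,\tau)\mapsto k$ is a local diffeomorphism. By Lemma~\ref{lem:square}, a point $z$ arises from $\Lambda$ whenever all the $m_a^\dagger m_b$ with $a,b\le N$ lie in $G_0$: one chooses the logarithms $x_b$ and $w_{ab}$, for $a\le b$, successively, with $w_{aa}$ real. This condition on $z$ is the nonvanishing of finitely many polynomials in $z,\bar z$, namely the principal generalized minors of the $m_a^\dagger m_b$. It holds somewhere, so it holds on a dense set.
\end{proof}

We use this map to regard $g$ and $J_\pm$ as tensors on $\Lambda$. Note that $[k]_0=e^\mu$.

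\subsection{Holomorphic coordinates}

Let $L_+$ be the complex vector space of sequences $(\eta_{00},\dots,\eta_{0N},\eta_{0\infty})$ in $\fh$ with $\eta_{00}=0$ and $\eta_{0b}-\eta_{0,b-1}\in\C h_b$ for $1\le b\le N$. Let $L_-$ be the space of sequences $(\eta_{0\infty},\dots,\eta_{N\infty})$ with $\eta_{a\infty}-\eta_{a-1,\infty}\in\C h_a$. The top row and the last column of the array define real-linear maps $\cA\to L_\pm$. The function $\mu$ is complex-linear on both spaces, while
\[
\xi=\eta_{0\infty}-\eta_{0N}\ \text{ is complex-linear on }L_+,\qquad
\bar\xi=-\eta_{N\infty}\ \text{ is complex-linear on }L_-.
\]
For $\zeta\in\fh$, put $\zeta_a=s_a\cdots s_1\zeta$, so that $\zeta_0=\zeta$ and $\zeta_N=w_\circ\zeta$. Define
\[
\zeta^+=(0,\dots,0,\zeta)\in L_+,\qquad \zeta^-=(\zeta_0,\dots,\zeta_N)\in L_-,\qquad
Y_\pm=L_\pm/\{\zeta^\pm:\zeta\in\fa_\pm\}.
\]
The spaces $Y_\pm$ have complex dimension $n$.

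\begin{proposition}\label{prop:hol}
The maps $(\Lambda,J_\pm)\to Y_\pm$ are local biholomorphisms.
\end{proposition}

\begin{proof}
In view of \eqref{eq:proj}, it suffices to show that the top row is a holomorphic chart on $G/U_+$, evaluated at $kU_+$, in which right multiplication by $e^\zeta$ is translation by $\zeta^+$; and likewise for the last column, $U_-\backslash G$, left multiplication and $\zeta^-$. The first statement holds because $kU_+=m_Ne^\xi U_+$ and $x\mapsto z$ is a local biholomorphism.

For the second, consider the sequences
\[
m'_a=p_{a+1}(z'_{a+1})\cdots p_N(z'_N)\,e^{\xi'},\qquad 0\le a\le N,\quad z'\in\C^N,\quad \xi'\in\fh.
\]
Since $p_i(z)=p_i(0)u_i^-(-z)$, the map $(z',\xi')\mapsto U_-m'_0$ is a local biholomorphism onto the open Bruhat cell of $U_-\backslash G$. By the left-handed version of \eqref{eq:step}, the sequence $(\log[m'_a]_0)_a$ is then a holomorphic chart with values in $L_-$, wherever all the $m'_a$ lie in $G_0$. We have $e^{\zeta_{a-1}}p_a(z')=p_a(z'')e^{\zeta_a}$ for a suitable $z''$. So left multiplication by $e^\zeta$ replaces each $m'_a$ by $e^{\zeta_a}m'_a$, and acts in this chart as translation by $\zeta^-$.

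It remains to evaluate the chart at $U_-k$. From $m_N\in kU_+e^{-\xi}$ we get $m_N^\dagger k\in U_-e^{-\bar\xi}$. Now $(p_i(z)^\dagger)^{-1}\in U_-p_i(0)$ and $p_i(0)U_-\subset U_-p_i(\C)$. By descending induction on $a$, there is therefore a $z'$ such that, with $\xi'=-\bar\xi$, we have $m_a^\dagger k\in U_-m'_a$ for all $a$. Hence $U_-k=U_-m'_0$ and $[m'_a]_0=e^{\eta_{a\infty}}$, as required.
\end{proof}

\section{Two-forms on the boundary of the array}\label{sec:forms}

For $\fg$-valued 1-forms $\theta,\theta'$, we write $(\theta\wedge\theta')$ for the 2-form $(X,Y)\mapsto(\theta X,\theta'Y)-(\theta Y,\theta'X)$. This expression is skew in $\theta$ and $\theta'$. Let $a^-$ denote the predecessor of $a$ in $\{0,\dots,N,\infty\}$. We define constant 2-forms on $L_+$ and $L_-$ by
\begin{equation}\label{eq:Omega}
\Omega_+=\sum_{b\neq0}(d\eta_{0b^-}\wedge d\eta_{0b}),\qquad
\Omega_-=\sum_{a\neq0}(d\eta_{a^-\infty}\wedge d\eta_{a\infty}),
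\end{equation}
where the term $a=\infty$ vanishes because $\eta_{\infty\infty}=0$. On $\cA$, the analogous sums along the first column and the last row are $\overline{\Omega_+}$ and $\overline{\Omega_-}$. In this section, we compute the real part of $\Omega_+-\Omega_-$ and the imaginary part of $\Omega_++\Omega_-$.

\subsection{The real part}

\begin{proposition}\label{prop:real}
On $\cA$ we have
\[
\Re(\Omega_+-\Omega_-)=\sum_{A\in\cE}\kappa_A\,dv_A\wedge dw_A .
\]
In particular, this form vanishes on $\Lambda$.
\end{proposition}

\begin{proof}
For $a,b\in\{1,\dots,N,\infty\}$, consider
\[
S_{ab}=\big(d(\eta_{a^-b^-}+\eta_{ab})\wedge d(\eta_{a^-b}+\eta_{ab^-})\big).
\]
Expanding, we find
\[
S_{ab}=\big[(d\eta_{a^-b^-}\wedge d\eta_{a^-b})-(d\eta_{ab^-}\wedge d\eta_{ab})\big]
+\big[(d\eta_{a^-b^-}\wedge d\eta_{ab^-})-(d\eta_{a^-b}\wedge d\eta_{ab})\big].
\]
The first bracket telescopes in $a$ and the second in $b$, so $\sum S_{ab}=\Omega_+-\overline{\Omega_-}+\overline{\Omega_+}-\Omega_-$.

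On the other hand, $\eta_{a^-b^-}+\eta_{ab}-\eta_{a^-b}-\eta_{ab^-}$ equals $w_{ab}h_a$ if $(a,b)\in\cE$, and is zero otherwise. Thus $S_{ab}=0$ outside $\cE$. On $\cE$, equations \eqref{eq:kappa} and \eqref{eq:v} give $S_{ab}=2\kappa_{ab}\,dv_{ab}\wedge dw_{ab}$. The last assertion holds because $w_A$ is locally a holomorphic function of $v_A$ on $\Lambda$.
\end{proof}

\subsection{The imaginary part and the metric}

For smooth maps $f,m$ from a manifold to $G$, the Polyakov--Wiegmann form \cite{PW} is
\[
\Psi(f,m)=(f^{-1}df\wedge dm\,m^{-1}).
\]
Invariance of the bilinear form gives the cocycle identity
\begin{equation}\label{eq:cocycle}
\Psi(f,mp)+\Psi(m,p)=\Psi(fm,p)+\Psi(f,m).
\end{equation}
For a map $m=u_-[m]_0u_+$ into $G_0$, let $\eta(m)$ be a local logarithm of $[m]_0$. If $f$ and $m$ both take values in $B_+$, or both in $B_-$, then $\Psi(f,m)=(d\eta(f)\wedge d\eta(m))$. We put $\theta_-=u_-^{-1}du_-$ and $\theta_+=\mathrm{Ad}_{[m]_0}(du_+u_+^{-1})$, and define
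\[
\beta(m)=(\theta_-\wedge\theta_+)=\Psi(u_-[m]_0,u_+)=\Psi(u_-,[m]_0u_+).
\]
Since $\dagger$ exchanges the two unipotent factors and conjugates the bilinear form, we have $\beta(m^\dagger)=-\overline{\beta(m)}$.

\begin{lemma}\label{lem:beta}
Suppose that $p$ takes values in $B_+$ or in $p_i(\C)$, and that $m$ and $mp$ take values in $G_0$. Then
\begin{equation}\label{eq:beta}
\beta(mp)=\beta(m)+\Psi(m,p)-\big(d\eta(m)\wedge d\eta(mp)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $p$ in $B_+$, this is \eqref{eq:cocycle} for the triple $(u_-,[m]_0u_+,p)$. In the same way, for $f$ in $B_-$ and $m'$ in $G_0$,
\begin{equation}\label{eq:betaleft}
\beta(fm')=\beta(m')+\Psi(f,m')-\big(d\eta(f)\wedge d\eta(fm')\big).
\end{equation}
Now let $p=p_i(z)$, and apply \eqref{eq:betaleft} with $f=u_-[m]_0$ and $m'=u_+p$. The form $dp\,p^{-1}$ takes values in $\fu_+$, so $\Psi(u_+,p)=0$, and \eqref{eq:cocycle} gives $\Psi(f,m')=\Psi(m,p)+\beta(m)$. It remains to show that $\beta(m')=0$.

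By \eqref{eq:move}, $m'=p_i(t)u'$ with $t\neq0$ and $u'\in\ker\epsilon_i$. By the first case, $\beta(m')=\beta(p_i(t))+\Psi(p_i(t),u')$. The first term is a multiple of $dt\wedge dt$. The second vanishes because $p_i(t)^{-1}dp_i(t)$ takes values in the root space of $-\alpha_i$, which is orthogonal to the Lie algebra of $\ker\epsilon_i$.
\end{proof}

\begin{proposition}\label{prop:imag}
On $\Lambda$ we have $\Im(\Omega_++\Omega_-)=-2\Im\beta(k)$.
\end{proposition}

\begin{proof}
Put $\Gamma(f,m)=\beta(fm)-\Psi(f,m)$. For $p$ as in Lemma~\ref{lem:beta}, equations \eqref{eq:cocycle} and \eqref{eq:beta} give
\[
\Gamma(f,mp)-\Gamma(f,m)=\Psi(m,p)-\big(d\eta(fm)\wedge d\eta(fmp)\big).
\]
Sum this along the chain $1=m_0,m_1,\dots,m_N,m_\infty=k$, whose last step lies in $B_+$. Do so once for $f=1$ and once for $f=k^\dagger$; all products lie in $G_0$ by \eqref{eq:gram}. The terms $\Psi(m,p)$ do not depend on $f$, so subtracting the two sums gives
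\[
\Gamma(1,k)-\Gamma(1,1)-\Gamma(k^\dagger,k)+\Gamma(k^\dagger,1)=\overline{\Omega_-}-\Omega_+ .
\]
We have $\Gamma(1,1)=0$, and $\Gamma(k^\dagger,k)=(dk\,k^{-1}\wedge dk\,k^{-1})=0$ because $k^\dagger=k^{-1}$. The left side is therefore $\beta(k)+\beta(k^\dagger)=2i\Im\beta(k)$. Taking imaginary parts gives the result.
\end{proof}

\begin{corollary}\label{cor:metric}
Let $P_\pm$ be involutions of $\fh$ with isotropic eigenspaces, such that the $\pm1$-eigenspace of $P_\pm$ is $\fa_\pm$. Then, for every $X\in T\Lambda$,
\[
g(X,X)=\mp\tfrac12\Im\big(\Omega_++\Omega_-+(P_\pm d\mu\wedge d\mu)\big)(X,J_\pm X).
\]
\end{corollary}

\begin{proof}
Let $\theta_\pm$ be the forms associated with $k=u_-e^\mu u_+$. Then $k^{-1}dk$ is conjugate to $\theta_-+d\mu+\theta_+$. Fix a sign, and write $\mu=\mu'+\mu''$, where $\mu''\in\fa_\pm$ and $\mu'$ lies in the other eigenspace of $P_\pm$. Define
\[
T(X,Y)=(\theta_\mp X,\theta_\pm Y)+(d\mu'X,d\mu''Y),
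\]
so that $-g(X,Y)=T(X,Y)+T(Y,X)$. By \eqref{eq:proj}, the maps $u_\mp$ and $\mu'$ are holomorphic for $J=J_\pm$. Hence $T(JX,Y)=iT(X,Y)$. Since $g(X,JX)=0$, we obtain
\[
T(X,JX)-T(JX,X)=-2T(JX,X)=-2iT(X,X)=i\,g(X,X).
\]
The left side is the value on $(X,JX)$ of the 2-form
\[
\pm\beta(k)+(d\mu'\wedge d\mu'')=\pm\big(\beta(k)-\tfrac12(P_\pm d\mu\wedge d\mu)\big).
\]
Take imaginary parts and apply Proposition~\ref{prop:imag}.
\end{proof}

\section{Chiral, twisted chiral and semichiral coordinates}\label{sec:coords}

The forms $\Omega_\pm$ do not descend to $Y_\pm$. In this section, we correct them by forms on $\fh$ so that they do, and we put the corrected forms into Darboux form. All the functions constructed here are real-linear on $\cA$.

\subsection{Holomorphic two-forms}

Let $(\fa,\fb)$ be an ordered pair of maximal isotropic subspaces of $\fh$. Put $\fc=\fa\cap\fb$ and $\fh'=(\fc\oplus\bar\fc)^\perp$. The bilinear form pairs $\fc$ perfectly with $\bar\fc$, and both $\fa$ and $\fb$ lie in $\fc^\perp=\fc\oplus\fh'$. So
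\[
\fh=\fc\oplus\bar\fc\oplus(\fa\cap\fh')\oplus(\fb\cap\fh').
\]
We attach to the pair the two involutions which act on these summands by $(\pm1,\mp1,1,-1)$. Their eigenspaces are isotropic, so they are skew. The first has $+1$-eigenspace $\fa$, and the second has $-1$-eigenspace $\fb$.

Let $P_\pm$ be the involutions attached to $(\fa_+,\fa_-)$, and let $R_\pm$ be those attached to $(\fa_+,w_\circ\overline{\fa_-})$. Choose bases $c_1,\dots,c_{n_c}$ of $\fa_+\cap\fa_-$ and $c'_1,\dots,c'_{n_t}$ of $\fa_+\cap w_\circ\overline{\fa_-}$, each orthonormal for the Hermitian form $(\zeta,\bar\zeta)$. Define
\begin{equation}\label{eq:phichi}
\phi_j=(\mu,c_j),\qquad \phi^*_j=(\mu,\bar c_j),\qquad \chi_j=(\xi,c'_j),\qquad \chi^*_j=(\xi,\bar c'_j),
\end{equation}
and put $\Phi=d\phi^*\wedge d\phi$ and $\Xi=d\chi^*\wedge d\chi$. Then
\begin{equation}\label{eq:PR}
\big((P_+-P_-)d\mu\wedge d\mu\big)=4\Phi,\qquad \big((R_+-R_-)d\xi\wedge d\xi\big)=4\Xi.
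\end{equation}
The corrected forms, on $L_+$ and $L_-$ respectively, are
\begin{equation}\label{eq:omega}
\begin{aligned}
\omega_+&=\Omega_++\tfrac12(P_+d\mu\wedge d\mu)-\tfrac12(R_+d\xi\wedge d\xi),\\
\omega_-&=\Omega_-+\tfrac12(P_-d\mu\wedge d\mu)-\tfrac12\overline{(R_-d\xi\wedge d\xi)}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:omega}
The form $\omega_+$ and the functions $\phi,\chi$ descend to $Y_+$. The form $\omega_-$ and the functions $\phi,\bar\chi$ descend to $Y_-$. On $\cA$ we have
\begin{equation}\label{eq:re}
\Re(\omega_+-\omega_--2\Phi+2\Xi)=\sum_{A}\kappa_A\,dv_A\wedge dw_A,
\end{equation}
and for $X\in T\Lambda$ we have
\begin{equation}\label{eq:im}
g(X,X)=\mp\Im\big(\tfrac12(\omega_++\omega_-)+\Xi\pm\Phi\big)(X,J_\pm X).
\end{equation}
\end{proposition}

\begin{proof}
On the vector $\zeta^+$ we have $\mu=\xi=\zeta$. On $\zeta^-$ we have $\mu=\zeta$ and $\bar\xi=-w_\circ\zeta$. The statements about $\phi$ and $\chi$ follow, since $c_j,c'_j\in\fa_+$ and $c_j,w_\circ\bar c'_j\in\fa_-$.

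Contracting \eqref{eq:Omega} with $\zeta^+$ gives
\[
\iota_{\zeta^+}\Omega_+=-(\zeta,d\eta_{0N})=-(\zeta,d\mu)+(\zeta,d\xi).
\]
If $\zeta\in\fa_+$, then $P_+\zeta=R_+\zeta=\zeta$, and the correction terms in $\omega_+$ cancel this.

For $\zeta^-$, note that $\zeta_{a-1}+\zeta_a$ is orthogonal to $h_a$, and hence to $d\eta_{a\infty}-d\eta_{a-1,\infty}$. Therefore
\begin{align*}
\iota_{\zeta^-}\Omega_-&=\sum_{a=1}^N\big[(\zeta_{a-1},d\eta_{a\infty})-(\zeta_a,d\eta_{a-1,\infty})\big]\\
&=\sum_{a=1}^N\big[(\zeta_{a-1},d\eta_{a-1,\infty})-(\zeta_a,d\eta_{a\infty})\big]=(\zeta,d\mu)+(w_\circ\zeta,d\bar\xi).
\end{align*}
If $\zeta\in\fa_-$, then $P_-\zeta=-\zeta$, and the conjugate of $R_-$ acts on $w_\circ\zeta$ by $-1$. The correction terms in $\omega_-$ thus contribute $-(\zeta,d\mu)-(w_\circ\zeta,d\bar\xi)$, and again the total is zero.

Equation \eqref{eq:re} follows from Proposition~\ref{prop:real} and \eqref{eq:PR}. Equation \eqref{eq:PR} also gives
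\[
\Im(\omega_++\omega_-)=\Im\big(\Omega_++\Omega_-+(P_\pm d\mu\wedge d\mu)\mp2\Phi-2\Xi\big),
\]
so \eqref{eq:im} follows from Corollary~\ref{cor:metric}.
\end{proof}

Let $D_\pm\subset Y_\pm$ be the complex subspaces on which $\phi$ and $\chi$ vanish.

\begin{proposition}\label{prop:type}
The components of $(\phi,\chi)$ are linearly independent on $Y_+$, and those of $(\phi,\bar\chi)$ are linearly independent on $Y_-$. The forms $\omega_\pm$ are nondegenerate on $D_\pm$. At every point of $K^\circ$,
\[
\dim_\R\ker(J_+-J_-)=2n_c,\qquad \dim_\R\ker(J_++J_-)=2n_t.
\]
\end{proposition}

\begin{proof}
The maps $\mu,\xi:L_+\to\fh$ are surjective, so the $\phi_j$ are independent, and so are the $\chi_j$. A linear function on $Y_+$ lying in the span of each family is both holomorphic and antiholomorphic on $(\Lambda,J_-)$, and is therefore zero. By Proposition~\ref{prop:hol}, it follows that $(\phi,\chi)$ is a submersion on $\Lambda$. This also gives independence on $Y_-$.

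Fix a point of $\Lambda$, and let $D$ be the kernel of $(d\phi,d\chi)$ in its tangent space. It is preserved by $J_\pm$ and maps isomorphically onto $D_\pm$. By \eqref{eq:re}, the forms $\Re\omega_+$ and $\Re\omega_-$ have the same restriction $\omega$ to $D$. Since $\Im\omega_\pm=-\omega(J_\pm\cdot,\cdot)$ on $D$, equation \eqref{eq:im} becomes
\begin{equation}\label{eq:onD}
g(X,X)=\tfrac12\,\omega(J_-X,J_+X),\qquad X\in D.
\end{equation}
As $g$ is positive definite, $\omega$ is nondegenerate. Hence so is $\omega_\pm$ on $D_\pm$.

Suppose that $J_+X=J_-X$. Then $d\chi(X)=0$. If also $d\phi(X)=0$, then $X=0$ by \eqref{eq:onD}. So $\ker(J_+-J_-)$ has dimension at most $2n_c$. It contains the gradients of the real and imaginary parts of the $\phi_j$, so equality holds. The argument for $J_++J_-$ is the same, with $\phi$ and $\chi$ exchanged.
\end{proof}

\subsection{Admissible Darboux coordinates}

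By Proposition~\ref{prop:type}, the space $Y_\pm$ is the direct sum of $D_\pm$ and its $\omega_\pm$-orthogonal. Choose linear Darboux coordinates on $D_\pm$, and extend them by zero on the orthogonal. We obtain bases $(\ell,\tilde\ell,\phi,\chi)$ of $Y_+^*$ and $(r,\tilde r,\phi,\bar\chi)$ of $Y_-^*$ such that
\begin{equation}\label{eq:darboux}
\tfrac12\omega_+=d\tilde\ell\wedge d\ell+\sigma_++\sigma'_+,\qquad
-\tfrac12\omega_-=d\tilde r\wedge dr+\sigma_-+\sigma'_-.
\end{equation}
Here $\sigma_+$ is a constant combination of the $d\phi_i\wedge d\phi_j$ and $d\chi_i\wedge d\phi_j$, and $\sigma'_+$ is a constant combination of the $d\chi_i\wedge d\chi_j$. The same holds for $\sigma_-$ and $\sigma'_-$, with $\bar\chi$ in place of $\chi$. By adding linear combinations of $\phi,\chi,\bar\chi$ to $-\phi^*$ and to $\chi^*$, we define linear functions $\tilde\phi$ and $\tilde\chi$ satisfying
\begin{equation}\label{eq:tilde}
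d\tilde\phi\wedge d\phi=-\Phi+\sigma_++\sigma_-,\qquad
d\tilde\chi\wedge d\chi=\Xi+\sigma'_++\overline{\sigma'_-}.
\end{equation}
We now have linear maps $q=(\ell,r,\phi,\chi)$ and $\tilde q=(\tilde\ell,\tilde r,\tilde\phi,\tilde\chi)$ from $\cA$ to $\C^n$.

\begin{proposition}\label{prop:q}
On $\cA$ we have
\begin{equation}\label{eq:lagr}
2\Re(d\tilde q\wedge dq)=\sum_A\kappa_A\,dv_A\wedge dw_A .
\end{equation}
On $\Lambda$, the functions $q,\tilde q$ satisfy conditions 1 and 2 of Definition~\ref{def:potential}.
\end{proposition}

\begin{proof}
Equation \eqref{eq:lagr} results from substituting \eqref{eq:darboux} and \eqref{eq:tilde} into \eqref{eq:re}. Condition 1 is Proposition~\ref{prop:hol}. Substituting into \eqref{eq:F}, we find
\begin{align*}
F_+&=-\Im\big(\tfrac12(\omega_++\omega_-)+\Xi+\Phi\big)+2\Im\sigma_+,\\
F_-&=\phantom{-}\Im\big(\tfrac12(\omega_++\omega_-)+\Xi-\Phi\big)-\Im(\omega_-+2\sigma'_-).
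\end{align*}
The form $\sigma_+$ has type $(2,0)$ for $J_+$, and $\omega_-+2\sigma'_-$ has type $(2,0)$ for $J_-$. So the last terms vanish on $(X,J_+X)$ and $(X,J_-X)$ respectively, and condition 2 follows from \eqref{eq:im}.
\end{proof}

It remains to ensure that $q$ is a chart. We will see that the following linear condition is enough.

\begin{definition}
The Darboux coordinates are \emph{admissible} if $(q,w)$ is a linear coordinate system on $\cA$.
\end{definition}

\begin{lemma}\label{lem:admissible}
Admissible Darboux coordinates exist.
\end{lemma}

\begin{proof}
We must arrange that $q$ is injective on the $2n$-dimensional subspace $\cA_0=\{w=0\}$. By \eqref{eq:array} and \eqref{eq:border}, $\cA_0$ maps isomorphically onto the real subspace $\{\mu\in\ft\}$ of $L_\pm$. Since $\fa_\pm\cap\ft=0$, it also maps isomorphically onto $Y_\pm$. This identifies both $D_+$ and $D_-$ with $D_0=\{\phi=\chi=0\}\subset\cA_0$. By \eqref{eq:re}, the forms $\Re\omega_\pm$ restrict to one and the same symplectic form $\omega$ on $D_0$.

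It suffices to find complex Lagrangian subspaces $\Pi_\pm\subset D_\pm$ which are transverse in $D_0$, for we may then take $\Pi_+=\{\ell=0\}$ and $\Pi_-=\{r=0\}$. Choose $\Pi_\pm$ so that $I=\Pi_+\cap\Pi_-$ has the least possible dimension, and suppose that $I$ contains a vector $X\neq0$. Take a complex symmetric bilinear form $b$ on $\Pi_+$ with $b(X,X)=1$. Define a map $S$ from $\Pi_+$ to a complex Lagrangian complement by $\omega_+(S\cdot,\cdot)=b$. For real $t$, the graph of $tS$ is a complex Lagrangian subspace of $D_+$. The dimension of its intersection with $\Pi_-$ is the corank of the real pairing
\[
\Pi_+\times\Pi_-\to\R,\qquad (X',X'')\mapsto\omega(X'+tSX',X'').
\]
At $t=0$, both kernels of this pairing equal $I$. Take a nonzero minor of maximal size, with value $\Delta$ at $t=0$, and border it by $X$ in both arguments. The bordered minor equals $t\Delta+O(t^2)$. So the corank is smaller for small $t\neq0$, which is a contradiction.
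\end{proof}

Admissibility is the nonvanishing of a determinant, so by Lemma~\ref{lem:admissible} it holds for generic Darboux coordinates.

\section{The generalized K\"ahler potential}\label{sec:potential}

From now on we fix admissible Darboux coordinates. In terms of $(q,w)$, we can write uniquely
\begin{equation}\label{eq:C}
v_A=\lambda_A(q)+\sum_{B\in\cE}C_{AB}\,w_B,
\end{equation}
where the $\lambda_A$ are linear in $q,\bar q$ and the $C_{AB}$ are complex constants. We regard
\begin{equation}\label{eq:Q}
Q=\Re(\tilde q\,q)+\tfrac12\sum_{A\in\cE}\kappa_A\,w_A(w_A-v_A)
\end{equation}
as a real quadratic form $Q(q,w)$. Its differential is
\begin{equation}\label{eq:dQ}
dQ=2\Re(\tilde q\,dq)+\sum_A\kappa_A(w_A-v_A)\,dw_A .
\end{equation}
Indeed, the right side has linear coefficients and is closed by \eqref{eq:lagr}, so half of its contraction with the Euler vector field is a primitive. In particular, the matrix $\kappa_AC_{AB}$ is symmetric.

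\subsection{The potential as a critical value}

We first find a region in which $q$ is a chart on $\Lambda$. Put $Z_A=e^{\lambda_A(q)}$.

\begin{lemma}\label{lem:graph}
For small $\varepsilon>0$, the manifold $\Lambda$ contains a graph over the nonempty open set
\[
\cU=\{q\in\C^n:|Z_A|<\varepsilon\text{ for all }A\in\cE\}.
\]
On this graph, each $w_A$ is a convergent power series in the $Z_B$ which is divisible by $Z_A$.
\end{lemma}

\begin{proof}
By the implicit function theorem, the equations
\begin{equation}\label{eq:fixed}
e^{w_A}-1=Z_A\,e^{(Cw)_A}
\end{equation}
have a unique small solution $w\in\C^\cE$ for small $Z\in\C^\cE$. It is holomorphic in $Z$, and $w_A$ vanishes when $Z_A$ does. The antilinear involution $(w_{ab})\mapsto(\overline{w_{ba}})$ commutes with $C$ and fixes $\lambda(q)$, because $v_{ba}=\overline{v_{ab}}$ on $\cA$. By uniqueness it fixes $w$, so $(q,w)$ is a point of $\Lambda$.

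To see that $\cU$ is nonempty, recall that $\lambda_{ab}$ is the restriction of $v_{ab}$ to $\cA_0$. This equals $-\bar x_a-x_b$, plus terms involving only the $x_{a'}$ and $\bar x_{a'}$ with $a'<\max(a,b)$. So all the $\lambda_{ab}$ are very negative when $x$ is real and $0\ll x_1\ll\dots\ll x_N$.
\end{proof}

On $\Lambda$ we have $1-e^{-w_A}=e^{v_A-w_A}$. Near a point of $\Lambda$, we take the branch of $\log(1-e^{-w_A})$ which equals $v_A-w_A$ there, and we let $\Li(e^{-w_A})$ be a primitive of it with respect to $w_A$. We choose the constants of integration so that the terms for $(a,b)$ and $(b,a)$ are conjugate. The Rogers dilogarithm is then
\[
\mathrm{L}(e^{-w_A})=\Li(e^{-w_A})-\tfrac12w_A\log(1-e^{-w_A}).
\]
We can now assemble the results of the previous sections.

\begin{theorem}\label{thm:main}
Let $(g,J_+,J_-)$ be any of the generalized K\"ahler structures of Definition~\ref{def:structures}, and let $Q$ be the quadratic form \eqref{eq:Q}. There is a dense open subset $K'\subset K^\circ$ such that the following holds near every point of $\Lambda$ lying over $K'$. The map $q$ is a chart, and $\Lambda$ is the locus of critical points with respect to $w$ of
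\[
W(q,w)=Q(q,w)+\sum_{A\in\cE}\kappa_A\,\Li(e^{-w_A}).
\]
These critical points are nondegenerate, and the critical value
\begin{equation}\label{eq:V}
V=\Re(\tilde q\,q)+\sum_{A\in\cE}\kappa_A\,\mathrm{L}\Big(\frac1{1+e^{v_A}}\Big)
\end{equation}
is a generalized K\"ahler potential for $(g,J_+,J_-)$ in the chart $q$.
\end{theorem}

\begin{proof}
Every linear function on $\cA$ is a combination of components of $\tau$ and of the $\eta_{ab}$ with $a,b\le N$. By \eqref{eq:gram}, the components of $\eta_{ab}$ along the simple coroots are, on $\Lambda$, logarithms of polynomials in $z,\bar z$. So the Jacobian determinant of $q$ with respect to $(z,\tau)$ is a rational function of $z,\bar z$. By Lemma~\ref{lem:graph}, it is not identically zero. Let $K'\subset K^\circ$ be the set where it does not vanish. This set is open and dense, and $q$ is a local chart over it.

By \eqref{eq:dQ}, near a point of $\Lambda$ we have
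\begin{equation}\label{eq:dW}
dW=2\Re(\tilde q\,dq)+\sum_A\kappa_A\big(w_A-v_A+\log(1-e^{-w_A})\big)\,dw_A .
\end{equation}
The coefficient of $dw_A$ is a nowhere vanishing multiple of $e^{w_A}-1-e^{v_A}$. So the equations $\partial W/\partial w_A=0$ cut out $\Lambda$, and do so transversally. It follows that the Hessian of $W$ in $w$ is nondegenerate exactly where $q$ is a chart on $\Lambda$.

On $\Lambda$, the function $W$ equals \eqref{eq:V}, and \eqref{eq:dW} reduces to $dV=2\Re(\tilde q\,dq)$. Thus $\tilde q=\partial V/\partial q$, and $V$ is a generalized K\"ahler potential by Proposition~\ref{prop:q}.
\end{proof}

\begin{remark}
The manifold $\Lambda$, its map to $K$ and the sum of dilogarithms in \eqref{eq:V} do not depend on $\fa_\pm$. As functions on the group, the potentials of any two of the structures therefore differ by a quadratic form in the entries of the array.
\end{remark}

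\begin{remark}
Some restriction to an open subset is unavoidable. A potential in the sense of Definition~\ref{def:potential} exists only where the ranks of $J_+\pm J_-$ are locally constant \cite[\S2.3]{SST}, and on a group these ranks usually jump. We do not claim that $K'$ is the whole of this locus.
\end{remark}

\subsection{Elimination of the auxiliary variables}

Let $\nu\in\Z_{\ge0}^\cE$ be nonzero, with support $S(\nu)$. For $A,B\in S(\nu)$, put
\[
d_B(\nu)=\sum_{A}\nu_AC_{AB},\qquad t_{AB}=\nu_A\nu_B\,C_{AB}/\kappa_B=t_{BA}.
\]
Let $\mathcal T(\nu)$ be the sum, over all trees with vertex set $S(\nu)$, of the product of the $t_{AB}$ over the edges of the tree. If $S(\nu)$ is a single point, then $\mathcal T(\nu)=1$.

\begin{theorem}\label{thm:series}
On the graph over $\cU$ given by Lemma~\ref{lem:graph}, the potential is, up to an additive constant, the convergent series
\begin{equation}\label{eq:series}
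V(q)=Q(q,0)-\sum_{\nu\neq0}\mathcal T(\nu)\prod_{A\in S(\nu)}\frac{\kappa_A}{\nu_A^2}\binom{d_A(\nu)-1}{\nu_A-1}\,e^{\nu_A\lambda_A(q)} .
\end{equation}
\end{theorem}

\begin{proof}
We invert \eqref{eq:fixed}; a similar computation appears in the theory of $Q$-systems \cite{KNT}. We write $[Z^\nu]$ for the coefficient of $Z^\nu$. The Lagrange--Good formula \cite{Good} states that if $y_A=Z_Af_A(y)$ with $f_A(0)\neq0$, then for any power series $E$,
\[
[Z^\nu]\,E(y(Z))=[y^\nu]\ E(y)\,\prod_Af_A(y)^{\nu_A}\,\det\Big(\delta_{AB}-y_B\frac{\partial\log f_A}{\partial y_B}\Big).
\]
Take $y_A=e^{w_A}-1$ and $f_A=\prod_B(1+y_B)^{C_{AB}}$. With $S=S(\nu)$ and parameters $\rho_B$, take $E=\exp\sum_{B\in S}\rho_Bw_B$. We may set $y_B=0$ for $B\notin S$. Column $B$ of the determinant involves only $y_B$, so the coefficient can be extracted one column at a time. This gives
\begin{equation}\label{eq:good}
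[Z^\nu]\,E=\det_{A,B\in S}\big((d_B+\rho_B)\delta_{AB}-C_{AB}\nu_B\big)\ \prod_{B\in S}\frac1{\nu_B}\binom{d_B+\rho_B-1}{\nu_B-1}.
\end{equation}
At $\rho=0$, multiply row $A$ of this matrix by $\nu_A$, and divide column $B$ by $\kappa_B$. The result is the Laplacian matrix of the complete graph on $S$ with edge weights $t_{AB}$. Its determinant is zero, and by the matrix-tree theorem each of its principal cofactors equals $\mathcal T(\nu)$. Differentiating \eqref{eq:good} with respect to $\rho_A$ at $\rho=0$, we obtain
\[
\kappa_A\,[Z^\nu]\,w_A=\nu_A\,\mathcal T(\nu)\prod_{B\in S}\frac{\kappa_B}{\nu_B^2}\binom{d_B-1}{\nu_B-1},\qquad A\in S.
\]
For $A\notin S$ both sides vanish, since $Z_A$ divides $w_A$.

Let $\Sigma(Z)$ denote the sum over $\nu$ in \eqref{eq:series}. We have shown that $Z_A\,\partial\Sigma/\partial Z_A=\kappa_Aw_A$ for every $A$. So $\Sigma$ converges wherever the $w_A$ converge absolutely, and $d\Sigma=\sum\kappa_Aw_A\,d\lambda_A$. On the other hand, \eqref{eq:dQ} and \eqref{eq:C} show that the part of $Q$ which is bilinear in $q$ and $w$ is $-\sum\kappa_A\lambda_Aw_A$. Since $w$ is a critical point of $W$, it follows that $dV=dQ(q,0)-\sum\kappa_Aw_A\,d\lambda_A$, as required.
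\end{proof}

\subsection{Examples}

\begin{example}[The group $SU(2)\times U(1)$]
Here $N=1$, and $\cE$ has one element. Let $h$ be the coroot, and let $h'\in\fh_\R$ be central, with $(h,h)=(h',h')=2$. Take $\fa_+=\fa_-=\C c$, where $c=\frac12(h+ih')$. Then $w_\circ\overline{\fa_-}=\fa_+$, so $n_c=n_t=1$ and $n_s=0$. With $c'=c$, equations \eqref{eq:phichi} and \eqref{eq:omega} give $x=\phi-\chi$ and
\begin{gather*}
v=\chi+\bar\chi-\phi-\bar\phi,\qquad \phi^*=-\bar\phi-w,\qquad \chi^*=-\bar\chi+v-w,\\
\omega_+=2\,d\phi\wedge d\chi,\qquad \omega_-=-2\,d\phi\wedge d\bar\chi .
\end{gather*}
We may take $\tilde\phi=-\phi^*-\chi-\bar\chi$ and $\tilde\chi=\chi^*$. In this case $C=0$, and \eqref{eq:series} sums to
\[
V=|\phi|^2+\Li\big(-e^{\chi+\bar\chi-\phi-\bar\phi}\big)+\Re(\chi^2)-(\phi+\bar\phi)(\chi+\bar\chi).
\]
Up to a generalized K\"ahler transformation, this is the potential of \cite{RSS} in the form \cite[(3.15)]{ADRS}.
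\end{example}

\begin{example}[The group $SU(3)$]
For the word $(1,2,1)$, the auxiliary variables are a Hermitian $2\times2$ matrix with entries $w_{11},w_{13},w_{31},w_{33}$, and a real number $w_{22}$. The five dilogarithms in \eqref{eq:V} are determined by $w_A=\log(1+e^{v_A})$ and
\begin{align*}
v_{11}&=-x_1-\bar x_1,\\
v_{22}&=x_1+\bar x_1-x_2-\bar x_2+w_{11},\\
v_{13}=\overline{v_{31}}&=-2x_1-\bar x_1+x_2-x_3-w_{11},\\
v_{33}&=-2(x_1+\bar x_1)+x_2+\bar x_2-x_3-\bar x_3-2w_{11}+w_{22}-w_{13}-w_{31}.
\end{align*}
The element $w_\circ$ is a reflection, and so exchanges the two isotropic lines in $\fh$. Hence $(n_c,n_t)$ is $(1,1)$ if $\fa_-=\fa_+$, and $(0,0)$ otherwise. These are the two structures studied in \cite{ADRS}.
\end{example}

\begin{example}[Groups with $w_\circ=-1$]
Let $K$ be simple with $w_\circ=-1$. Then $w_\circ$ has a reduced word which is a power of a Coxeter word, so each auxiliary matrix has size half the Coxeter number. The potential has $8$ dilogarithms for $\mathrm{Spin}(5)$, $18$ for $G_2$, and $1800$ for $E_8$.

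For $\mathrm{Spin}(5)$ and $G_2$, Proposition~\ref{prop:type} gives $(n_c,n_t)=(1,0)$ or $(0,1)$. In the second case this differs from the entry $(2,1)$ in \cite[Table 1]{ADRS}, which was obtained from a leading-order expansion about the identity.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGJ} D.~\'Alvarez, M.~Gualtieri and Y.~Jiang, \emph{Symplectic double groupoids and the generalized K\"ahler potential}, arXiv preprint (2024).

\bibitem{ADRS} J.~P.~Ang, S.~Driezen, M.~Ro\v{c}ek and A.~Sevrin, \emph{Generalized K\"ahler structures on group manifolds and T-duality}, arXiv:1804.03259.

\bibitem{BGZ} F.~Bischoff, M.~Gualtieri and M.~Zabzine, \emph{Morita equivalence and the generalized K\"ahler potential}, J. Differential Geom. \textbf{121} (2022).

\bibitem{BKK} D.~Bykov, S.~Kutsubin and A.~Kuzovchikov, \emph{T-duality for toric manifolds in $\mathcal N=(2,2)$ superspace}, arXiv:2512.24726.

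\bibitem{BL} D.~Bykov and D.~L\"ust, \emph{Deformed $\sigma$-models, Ricci flow and Toda field theories}, Lett. Math. Phys. \textbf{111} (2021).

\bibitem{DHPT} S.~Demulder, F.~Hassler, G.~Piccinini and D.~C.~Thompson, \emph{Integrable deformation of $\mathbb{CP}^n$ and generalised K\"ahler geometry}, arXiv:2002.11144.

\bibitem{DGG} T.~Dimofte, M.~Gabella and A.~B.~Goncharov, \emph{K-decompositions and 3d gauge theories}, arXiv:1301.0192.

\bibitem{FG} V.~V.~Fock and A.~B.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{GHR} S.~J.~Gates, C.~M.~Hull and M.~Ro\v{c}ek, \emph{Twisted multiplets and new supersymmetric nonlinear $\sigma$-models}, Nuclear Phys. B \textbf{248} (1984).

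\bibitem{GK} A.~B.~Goncharov and O.~Kislinskyi, \emph{Cluster construction of the second motivic Chern class}, arXiv:2105.06426.

\bibitem{Good} I.~J.~Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960).

\bibitem{Gua} M.~Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. \textbf{331} (2014).

\bibitem{IKR} I.~T.~Ivanov, B.~Kim and M.~Ro\v{c}ek, \emph{Complex structures, duality and WZW-models in extended superspace}, Phys. Lett. B \textbf{343} (1995).

\bibitem{KNT} A.~Kuniba, T.~Nakanishi and Z.~Tsuboi, \emph{The canonical solutions of the $Q$-systems and the Kirillov--Reshetikhin conjecture}, Comm. Math. Phys. \textbf{227} (2002).

\bibitem{LRUZ} U.~Lindstr\"om, M.~Ro\v{c}ek, R.~von Unge and M.~Zabzine, \emph{Generalized K\"ahler manifolds and off-shell supersymmetry}, Comm. Math. Phys. \textbf{269} (2007).

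\bibitem{Lu} J.-H.~Lu, \emph{Coordinates on Schubert cells, Kostant's harmonic forms, and the Bruhat Poisson structure on $G/B$}, Transform. Groups \textbf{4} (1999).

\bibitem{Pit} H.~V.~Pittie, \emph{The Dolbeault-cohomology ring of a compact, even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. \textbf{98} (1988).

\bibitem{PW} A.~M.~Polyakov and P.~B.~Wiegmann, \emph{Goldstone fields in two dimensions with multivalued actions}, Phys. Lett. B \textbf{141} (1984).

\bibitem{RSS} M.~Ro\v{c}ek, K.~Schoutens and A.~Sevrin, \emph{Off-shell WZW models in extended superspace}, Phys. Lett. B \textbf{265} (1991).

\bibitem{SST} A.~Sevrin, W.~Staessens and D.~Terryn, \emph{The generalized K\"ahler geometry of $N=(2,2)$ WZW-models}, arXiv:1111.0551.

\bibitem{ST} A.~Sevrin and J.~Troost, \emph{Off-shell formulation of $N=2$ non-linear $\sigma$-models}, Nuclear Phys. B \textbf{492} (1997).

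\bibitem{SSTV} Ph.~Spindel, A.~Sevrin, W.~Troost and A.~Van Proeyen, \emph{Extended supersymmetric $\sigma$-models on group manifolds. I. The complex structures}, Nuclear Phys. B \textbf{308} (1988).

\end{thebibliography}

\end{document}
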